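\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfpi}{\bm{\pi}}

\title{Monotone Impartial Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mechanisms by which $n$ agents, each of whom ranks the whole group, arrive at a common ranking in which nobody has a say in their own position. Cembrano, Fischer, and Klimm showed that such an impartial mechanism can be monotone while allowing each agent to reach each position, and that a different one can be weakly unanimous, that is, return any ranking on which all agents agree. They asked whether an impartial and monotone mechanism can have all $n!$ rankings as outputs. We answer this question affirmatively for every $n\geq 441$, and in a stronger form: we give an explicit polynomial-time mechanism that is impartial, monotone, and weakly unanimous. The mechanism reads the rankings of seven agents, and it respects every unanimous comparison between two of the others. We also show that reading three rankings, which suffices in the absence of monotonicity, is never enough.
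\end{abstract}

\section{Introduction}

The axiomatic study of rank aggregation begins with \citet{arrow1950}, who listed conditions that a rule for merging individual rankings into a social ranking ought to meet. Two of them express that the rule listens to the voters. \emph{Monotonicity} says that additional support never hurts an alternative, and \emph{non-imposition} says that no social ranking is ruled out in advance. Familiar rules such as Borda's meet both. They even satisfy \emph{weak unanimity}: if all voters submit the same ranking, then that ranking is the result.

Matters are different when a group ranks its own members, as happens when colleagues draw up a promotion list or authors settle the order of their names. Each voter now has a stake in the result, and it is natural to insist on \emph{impartiality}: whatever a voter submits, that voter's own position stays the same. Each position must then be computed without one of the inputs, a different one for each voter, and yet the $n$ positions must always form a permutation.

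\citet{cfk} obtained two positive results in this setting. For $n\geq 4$ they constructed an impartial and monotone mechanism with \emph{individual full rank}, meaning that each agent reaches each position for some input. This mechanism extracts one bit from every ranking and therefore has at most $2^n$ outputs. For $n\geq 5$ they constructed an impartial and weakly unanimous mechanism, at the price of monotonicity. They also proved that no impartial mechanism satisfies \emph{unanimity}, which asks that every pairwise comparison shared by all voters be respected. They left open whether impartiality, monotonicity, and non-imposition can hold together. To our knowledge this has not been established for any $n\geq 2$.

\paragraph{Our Contribution}

Theorem~\ref{thm:main} states that for every $n\geq 441$ there is a mechanism that is impartial, monotone, and weakly unanimous. Weak unanimity implies non-imposition, so this answers the question of \citeauthor{cfk} for all but finitely many $n$. For these values of $n$ it also contains both of their positive results, and it raises the number of outputs of their monotone mechanism from at most $2^n$ to $n!$. The mechanism is explicit and runs in polynomial time. In addition, it satisfies unanimity for all pairs of agents outside a fixed set of seven.

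The weakly unanimous mechanism of \citeauthor{cfk} reads the rankings of three agents, whereas ours reads seven. Theorem~\ref{thm:three} shows that some increase is necessary: no mechanism that reads only three rankings satisfies our three axioms, however large $n$ is.

Some lower bound on $n$ is needed in Theorem~\ref{thm:main}. \citeauthor{cfk} prove that impartiality excludes weak unanimity for $n\in\{2,3\}$, and they report a computation showing the same for $n=4$. We have not optimized our constant, and the cases $5\leq n\leq 440$ remain open.

\paragraph{Our Techniques}

A committee of seven agents compares any two agents by a majority vote in which these two do not take part. The committee members are placed first, each by a rule that ignores its own ranking. The other agents then fill the free positions in order of their scores in the majority tournament.

A member sits in a default position unless the other members agree closely enough to send it elsewhere. The difficulty is that this agreement can be created or destroyed by raising an unrelated agent $j$. The member then jumps, and if it jumps over $j$ from below, monotonicity fails for~$j$. We prevent this in two steps. First, moving a member down from its default position only requires agreement on what comes \emph{below} its destination, and symmetrically for moving it up. Second, the default positions are ordered according to the committee's opinion of its own members. Together these ensure that an agent who can trigger an upward jump is never overtaken by it. It remains to keep a member from landing on the default position of another. If the votes on the first member are concentrated, the second can foresee this and yield. If they are spread out, the first member skips the position.

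\paragraph{Related Work}

Impartiality was introduced by \citet{declippel} for the division of a resource, and was studied for the selection of agents by \citet{alon} and \citet{holzman}. \citet{olckers} survey the area. For rankings, \citet{kahng} give randomized impartial mechanisms that approximate a given aggregation rule. \citet{berga} and \citet{alcalde} study the more demanding requirement that no agent affect how it compares with any other agent. Our tournament has this property, but our output ranking is not required to.

The closest work is that of \citet{cfk}. We take from it the model and the axioms, as well as two ideas: giving agents default positions, and placing a few decisive agents first while the rest fill the gaps. Ordering agents by their number of pairwise defeats is the rule of \citet{copeland}, and dominant sets are a standard tool in voting theory \citep[see][]{smith}. Our proofs do not rely on any earlier result.

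\section{Preliminaries}\label{sec:prelim}

We follow the notation of \citet{cfk}. The set $[n]=\{0,\dots,n-1\}$ serves both as the set of agents and as the set of positions. A \emph{ranking} is a permutation $\pi$ of $[n]$, viewed as the list $(\pi(0)\ \cdots\ \pi(n-1))$, and $\calP_n$ is the set of all rankings. Agent $x$ is in position $\pi^{-1}(x)$, and is \emph{above} agent $y$ if its position is smaller. We write $\pi-x$ for the list $\pi$ with $x$ deleted. To \emph{raise} an agent is to exchange it with the agent directly above it, and to \emph{lower} it is the opposite operation.

An \emph{$n$-ranking mechanism} is a map $f\colon\calP_n^n\to\calP_n$. Its argument is a \emph{profile} $\bfpi=(\pi_0,\dots,\pi_{n-1})$, where $\pi_i$ is submitted by agent $i$. The mechanism satisfies
\begin{itemize}
\item \emph{impartiality} if changing $\pi_i$ alone never changes the position of $i$ in $f(\bfpi)$;
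\item \emph{monotonicity} if raising an agent in one input ranking never moves it down in $f(\bfpi)$;
\item \emph{non-imposition} if $f$ is surjective;
\item \emph{weak unanimity} if $f(\pi,\dots,\pi)=\pi$ for all $\pi\in\calP_n$; and
\item \emph{unanimity on $U\subseteq[n]$} if, for all $x,y\in U$, agent $x$ is above $y$ in $f(\bfpi)$ whenever this is the case in every $\pi_i$.
\end{itemize}
Moving an agent up by several places is a sequence of raises, so this notion of monotonicity is equivalent to that of \citeauthor{cfk}.

A \emph{tournament} on $[n]$ specifies, for any two distinct agents, which one \emph{beats} the other. A set $A$ is \emph{dominant} if every agent in $A$ beats every agent outside $A$. We use two elementary facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $A$ is dominant, $x\notin A$, and $x$ beats $y$, then $y\notin A$.
\item\label{D2} If $A$ and $A'$ are dominant and $|A|\leq|A'|$, then $A\subseteq A'$.
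\end{enumerate}
The first is immediate. If the second failed, an agent in $A\setminus A'$ and an agent in $A'\setminus A$ would beat each other.

\section{Monotonicity and Weak Unanimity}\label{sec:main}

Our main result is that, in a large enough group, there is no need to choose between monotonicity and weak unanimity.

\begin{theorem}\label{thm:main}
For every $n\geq 441$ there is an $n$-ranking mechanism, computable in polynomial time, that satisfies impartiality, monotonicity, weak unanimity, and unanimity on $[n]\setminus[7]$.
\end{theorem}

We call $K=[7]$ the \emph{committee}, its elements \emph{members}, and all other agents \emph{outsiders}. The \emph{jury} of two distinct agents $x,y$ consists of the five smallest elements of $K\setminus\{x,y\}$. Given a profile, $x$ \emph{beats} $y$ if at least three of these jurors rank $x$ above $y$. This defines a tournament with the following properties.
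\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If at most two members of $K\setminus\{x,y\}$ rank $y$ above $x$, then $x$ beats $y$.
\item\label{T2} Whether $x$ beats $y$ depends on neither $\pi_x$ nor $\pi_y$.
\item\label{T3} Raising $x$ past $y$ in one ranking can change only the result between $x$ and $y$, and only in favor of $x$.
\end{enumerate}
Let $\tau_x$ be the number of agents that beat $x$. The \emph{level} $r_a\in[7]$ of a member $a$ is the number of members that beat $a$.

For each level $r\in[7]$ and each member $b$ we define a \emph{zone} $Z(r,b)$ and a \emph{seat} $h(r,b)$ \emph{owned} by $b$,
\[
Z(r,b)=\{63r+9b,\dots,63r+9b+8\},\qquad h(r,b)=63r+9b+7-r .
\]
The $49$ zones are subsets of $[n]$ because $n\geq441$. We will use only two of their properties.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} The zones are pairwise disjoint, and $Z(r,b)$ lies entirely above $Z(r',b')$ whenever $r<r'$.
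\item\label{Z2} $Z(r,b)$ is the interval from $h(r,b)-(7-r)$ to $h(r,b)+(r+1)$.
\end{enumerate}
In particular, both neighbors of a seat belong to its zone, and no two seats are adjacent. The \emph{default position} of member $a$ is $h_a=h(r_a,a)$. If $A$ is dominant, $c\in A\cap K$, and $a\in K\setminus A$, then $r_c<|A\cap K|\leq r_a$. Thus, by~\ref{Z1},
\begin{equation}\label{eq:order}
h_c<h_a\qquad\text{whenever $A$ is dominant, $c\in A\cap K$, and $a\in K\setminus A$.}
\end{equation}

To say when a member $a$ leaves its default position, we need two notions of agreement. A set $A\subseteq[n]\setminus\{a\}$ is \emph{stable} for $a$ if each of the six lists $\pi_v-a$, $v\in K\setminus\{a\}$, begins with the agents of $A$ in some order and continues with one and the same sequence $w=(w_1,w_2,\dots)$. We call $w$, which may be empty, the \emph{tail}. By~\ref{T1}, and whatever $a$ submits, every agent in $A$ then beats every agent in $w$, and $w_i$ beats $w_j$ for $i<j$. If $w$ is nonempty, then $A\cup\{w_1\}$ is stable as well.

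For the second notion, write $x\gg_a y$ if at most one member of $K\setminus\{a,x\}$ ranks $y$ above $x$. By~\ref{T1}, this implies that $x$ beats $y$.

Let $t\in[n]$ with $t>h_a$, and let $A\subseteq[n]\setminus\{a\}$ with $|A|=t$. We say that $a$ has a \emph{downward claim} to $t$ with \emph{witness} $A$ in each of the following three cases.
\begin{description}
\item[Exact claim.] $A$ is stable for $a$, and every agent in $A$ beats $a$.
\item[Skipping claim.] All of the following hold:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $A$ is stable for $a$, and all but at most one of the agents in $A$ beat $a$;
\item\label{S2} $t-1$ is a seat, owned by a member $b\neq a$;
\item\label{S3} at least two members of $K\setminus\{a,b\}$ put $a$ in a position greater than $t$;
\item\label{S4} whichever ranking is substituted for $\pi_a$, at least $|A\cap K|$ members other than $a$ have a default position smaller than $t$.
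\end{enumerate}
\item[Yielding claim.] All of the following hold:
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} $t\in Z(r_a,a)$, and every agent in $A$ beats $a$;
\item\label{Y2} $x\gg_a y$ for all $x\in A$ and $y\notin A\cup\{a\}$;
\item\label{Y3} $r_a=|A\cap K|$, or some outsider $z\notin A$ satisfies $z\gg_a y$ for all $y\notin A\cup\{a,z\}$.
\end{enumerate}
\end{description}
A skipping claim is \emph{proper} if $a$ beats an agent in $A$; otherwise it is an exact claim. The following facts about a downward claim are immediate from the definitions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Every agent in $A$ beats every agent outside $A\cup\{a\}$.
\item\label{C2} For an exact or yielding claim, $A$ is dominant and $t\leq\tau_a$. For a skipping claim, $t\leq\tau_a+1$.
\end{enumerate}

Upward claims are the mirror images of downward claims. Formally, let $\bar\bfpi$ arise from $\bfpi$ by reversing every ranking, and let
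\[
\bar Z(r,b)=\{n-1-t: t\in Z(6-r,b)\},\qquad \bar h(r,b)=n-1-h(6-r,b).
\]
These zones and seats again satisfy \ref{Z1} and~\ref{Z2}. Passing to $\bar\bfpi$ reverses the tournament, so $a$ has level $6-r_a$ and default position $n-1-h_a$ in the mirrored system. We say that $a$ has an \emph{upward claim} to $t$ at $\bfpi$ if it has a downward claim to $n-1-t$ at $\bar\bfpi$ with respect to $\bar Z$ and $\bar h$. In this case $t<h_a$, and the witness has $n-1-t$ elements. Since we use only \ref{Z1} and~\ref{Z2}, everything we prove about claims also holds in mirrored form.

We can now define the mechanism $f$. It places each member $a$ in position
\begin{equation}\label{eq:p}
p_a=\begin{cases}
\text{the largest $t$ to which $a$ has a downward claim} & \text{if there is one,}\\
\text{the smallest $t$ to which $a$ has an upward claim} & \text{otherwise, if there is one,}\\
h_a & \text{if $a$ has no claim.}
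\end{cases}
\end{equation}
The \emph{score} of an outsider is the number of outsiders that beat it. The outsiders are arranged in a \emph{queue} by increasing score, with ties broken by index, and fill the remaining positions from the top in this order.

For an example, let $n=441$, and take a ranking with member $0$ in position $78$ and members $1,\dots,6$ in positions $400,\dots,405$. Suppose everybody submits this ranking, except that member $0$ exchanges the last two agents. Then $r_a=a$ and $h_a=71a+7$. Member $0$ has an exact downward claim to $78$, the position that impartiality and weak unanimity force upon it. Member $1$ has no exact claim, and its default position is also $78$. It does however have yielding claims to $79$ and $80$, and so moves out of the way. The members end up in positions $78,80,152,224,296,368,405$.

The first lemma says that a member whose default position is taken can always move away. Its proof, in Appendix~\ref{app:yield}, shows that a member who does not skip the position must be ranked consistently enough for the owner to have a yielding claim.

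\begin{lemma}\label{lem:yield}
Let $a,b$ be distinct members. If the largest downward claim of $a$ is an exact claim to $h_b$, then $b$ has a downward claim.
\end{lemma}

Rule~\eqref{eq:p} gives precedence to downward claims, and it is convenient to remove this asymmetry. Call a vector $(p_a)_{a\in K}$ \emph{admissible} if, for each member $a$, either $p_a$ is its largest downward claim, or $p_a$ is its smallest upward claim, or $a$ has no claim and $p_a=h_a$. This notion is invariant under mirroring, and the vector in~\eqref{eq:p} is admissible. The next lemma, proved in Appendix~\ref{app:distinct}, thus shows that $f$ is well-defined.

\begin{lemma}\label{lem:distinct}
The entries of an admissible vector are pairwise distinct.
\end{lemma}

The agents placed above a claimed position need not be those in the witness. The following lemma, proved in Appendix~\ref{app:count}, guarantees that they include at least as many members as the witness does. This is the purpose of the levels and of Condition~\ref{S4}.

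\begin{lemma}\label{lem:count}
Let $(p_c)_{c\in K}$ be admissible, and suppose that $a$ has a downward claim to $p_a$ with witness $A$. Then $p_c<p_a$ for at least $|A\cap K|$ members $c$.
\end{lemma}

We establish monotonicity separately for members and for outsiders.

\begin{lemma}\label{lem:members}
Raising a member in one input ranking does not move it down in the output of $f$.
\end{lemma}

\begin{lemma}\label{lem:outsiders}
Raising an outsider in one input ranking does not move it down in the output of $f$.
\end{lemma}

The proofs are in Appendices~\ref{app:members} and~\ref{app:outsiders}. The first rests on the fact that a member who is lowered keeps each downward claim until its default position reaches or passes the claimed position. For the second, note that raising an outsider $j$ can destroy a downward claim only if $j$ is outside the witness. By Lemma~\ref{lem:count}, $j$ is then already below the member concerned, and loses nothing when that member moves up. The remaining parts of Theorem~\ref{thm:main} follow quickly from the definitions and are verified in Appendix~\ref{app:main}.

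The mechanism ignores the rankings of outsiders, and so fails the \emph{no dummy} axiom of \citet{holzman}, by which each agent must affect the output at some profile. As for the mechanism of \citet{cfk}, this can be repaired. Appendix~\ref{app:dummy} shows that it suffices to let outsiders break the ties in the queue.

\section{An Impossibility Result}\label{sec:imp}

One might hope to obtain Theorem~\ref{thm:main} by choosing more carefully among the mechanisms with three decisive agents that \citet{cfk} use for weak unanimity. This cannot succeed.

\begin{theorem}\label{thm:three}
Let $n\geq3$. No $n$-ranking mechanism whose output depends only on the rankings of three fixed agents satisfies impartiality, monotonicity, and weak unanimity.
\end{theorem}

The proof, in Appendix~\ref{app:three}, exhibits a profile at which the axioms force two of the three agents into the same position. For $n\geq441$, the smallest number of rankings that a mechanism with these properties must read therefore lies between four and seven.

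\appendix

\section{Deferred Proofs from Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:yield}}\label{app:yield}

Write $h=h_b$, and let $A$ be the witness of the exact claim and $w$ its tail. The set $A$ is dominant and $h_a<h_b$, so $b\notin A$ by~\eqref{eq:order}. Hence $b$ occurs in $w$. Moreover $a$ beats $w_1$, since otherwise $A\cup\{w_1\}$ would witness an exact claim to $h+1$.

Consider the conditions for a skipping claim of $a$ to $h+1$ with witness $A\cup\{w_1\}$. Conditions \ref{S1} and~\ref{S2} hold. If $\pi_a$ is replaced by any other ranking, then by stability and~\ref{T2} the set $A$ remains dominant and the level of $b$ is unchanged. By~\eqref{eq:order}, the $|A\cap K|+1$ members in $A\cup\{b\}$ then all have default positions at most $h$. So \ref{S4} holds as well. As $a$ has no downward claim to $h+1$, Condition~\ref{S3} must fail. A member $v\neq a$ who ranks $a$ below some $w_j$ with $j\geq2$ puts $a$ in a position greater than $h+1$, and therefore
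\begin{equation}\label{eq:narrow}
a\gg_b w_j\qquad\text{for all }j\geq2 .
\end{equation}
In particular $a$ beats every agent in $w$. Since only $a$ can dissent from the order given by stability, we also have
\begin{equation}\label{eq:tail}
x\gg_b w_j\quad\text{for all $x\in A$ and all $j$},\qquad w_j\gg_b w_{j'}\quad\text{for all }j<j'.
\end{equation}

If $w_1=b$, let $i=1$. Otherwise let $i\geq 2$ be the smallest index other than $1$ for which $w_i$ is either $b$ or an outsider. The set $A'=A\cup\{a,w_1,\dots,w_{i-1}\}$ has $h+i$ elements and does not contain $b$. We show that it witnesses a yielding claim of $b$ to $h+i$.

Every agent in $A'$ beats $b$. These agents include the members $a,w_2,\dots,w_{i-1}$, so $i\leq r_b+1$, and $h+i\in Z(r_b,b)$ by~\ref{Z2}. This gives~\ref{Y1}. Every agent outside $A'\cup\{b\}$ is of the form $w_j$ with $j\geq\max\{i,2\}$, so \ref{Y2} follows from \eqref{eq:narrow} and~\eqref{eq:tail}. Finally, if $w_i=b$, then $b$ beats all agents outside $A'\cup\{b\}$, and $r_b=|A'\cap K|$. If $w_i\neq b$, then $z=w_i$ is an outsider as required by~\ref{Y3}. \qed

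\subsection{Proof of Lemma~\ref{lem:distinct}}\label{app:distinct}

Suppose that $p_a=p_b=t$ for distinct members $a,b$. For each of the two that is not in its default position, fix a claim to $t$ and a witness.

\medskip\noindent\emph{Case 1: one of the claims is a proper skipping claim.}
After renaming and mirroring, we may assume that it is a downward claim of $a$. Let $A$ be its witness, $w$ its tail, and $\ell\in A$ the agent beaten by $a$.

At least three members other than $a$ rank $a$ above $\ell$, and hence in a position smaller than $t$. By~\ref{S3}, at least two members put $a$ in a position greater than $t$. So there are members $v,v'\neq b$ such that $a$ is among the first $t$ entries of $\pi_v-b$ but not among those of $\pi_{v'}-b$. An exact or skipping claim of $b$ to $t$, in either direction, would require these two sets of entries to coincide. Also $t\neq h_b$, because $t-1$ is a seat.

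The claim of $b$ is thus a yielding claim, and $t\in Z(r_b,b)$. The seat $t-1$ lies in the same zone as $t$, so $t-1=h_b$. It follows that $b$ is the owner referred to in \ref{S2} and~\ref{S3}, and that the claim of $b$ is a downward claim. Let $A'$ be its witness, which is a dominant set of size $t$.

If $a\notin A'$, then by~\ref{D1} the set $A'$ contains neither $\ell$ nor any agent in $w$. Then $A'\subseteq A\setminus\{\ell\}$, which is impossible as $|A'|=|A|$. So $a\in A'$. By~\ref{S3} the tail $w$ is nonempty, and two members of $K\setminus\{a,b\}$ rank all $t+1$ agents of $A\cup\{w_1\}$ above $a$. One of these agents, say $y$, lies outside the $t$-element set $(A'\setminus\{a\})\cup\{b\}$, and hence outside $A'\cup\{b\}$. Then $a\gg_b y$ fails, contrary to~\ref{Y2}.

\medskip\noindent\emph{Case 2: there is no proper skipping claim among the fixed claims.}
The default position and the yielding claims of a member $c$ lie in $Z(r_c,c)$, and zones are disjoint. So at least one of $a,b$ has an exact claim to $t$. After renaming and mirroring, we may assume that $a$ has an exact downward claim, with dominant witness $A$ and tail $w$. As $t$ is the largest downward claim of $a$,
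\begin{equation}\label{eq:max}
\text{$a$ beats $w_1$ if $w$ is nonempty.}
\end{equation}
By Lemma~\ref{lem:yield} and admissibility, $t\neq h_b$. Three possibilities remain for the claim of $b$.

Suppose first that it is an upward claim. By the mirror image of~\ref{C2}, the complement $D$ of its witness is a dominant set of size $t+1$ containing $b$. If $a\notin D$, then by \eqref{eq:max} and~\ref{D1} no agent in $w$ belongs to $D$, so $D\subseteq A$, which is impossible. Thus $D=A\cup\{a\}$ by~\ref{D2}, and $b\in A$. Now \eqref{eq:order} gives $h_b<h_a$, whereas $h_a<t<h_b$.

Suppose next that it is an exact downward claim. Its witness is $A$ by~\ref{D2}, so its tail $w'$ contains $a$. As in~\eqref{eq:max}, $b$ beats $x=w'_1$. The roles of $a$ and $b$ are now symmetric, so assume that $a$ beats $b$. Then $x\neq a$. Every member of $K\setminus\{a,b\}$ ranks $x$ above all other agents outside $A\cup\{b\}$, and in particular $x$ beats $a$. Some juror of $a$ and $b$ ranks $a$ above $b$, and this juror ranks $x$ above all other agents outside $A$. Hence $x=w_1$, contrary to~\eqref{eq:max}.

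Suppose finally that it is a yielding downward claim. Again its witness is $A$. Since $h_a<t$ and $t\in Z(r_b,b)$, we have $r_a\leq r_b$ by~\ref{Z1}. If $r_b=|A\cap K|$, then $b$ beats $a$ and $r_a\geq|A\cap K|+1>r_b$, a contradiction. So there is an outsider $z$ as in~\ref{Y3}. It occurs in $w$ and beats every other agent outside $A\cup\{b\}$. In particular it beats $a$, so $z\neq w_1$ by~\eqref{eq:max}. Then $w_1$ beats $z$, which forces $w_1=b$. Now every member other than $a$ ranks $b$ above $z$, and at most one member other than $b$ ranks $a$ above $z$. So at most one member of $K\setminus\{a,b\}$ ranks $a$ above $b$. By~\ref{T1}, $w_1=b$ beats $a$, contrary to~\eqref{eq:max}. \qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

Let $t=p_a$ and $s=|A\cap K|$. By admissibility and Lemma~\ref{lem:distinct}, a member $c\neq a$ satisfies $p_c<t$ provided that $h_c<t$ and $c$ has no downward claim to a position greater than $t$.

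If the claim of $a$ is exact or yielding, then $A$ is dominant. Each $c\in A\cap K$ then has $h_c<h_a<t$ by~\eqref{eq:order}, and $\tau_c\leq t-1$. By~\ref{C2} its downward claims are at most $t$, and we are done.

Now let the claim be a proper skipping claim with tail $w$, and let $\ell\in A$ be the agent beaten by~$a$. Each $c\in A\cap K$ has $\tau_c\leq t$ by~\ref{C1}. By~\ref{C2}, a downward claim of $c$ beyond $t$ would have to be a skipping claim to $t+1$. This is impossible, because $t-1$ and $t$ cannot both be seats. Let
\[
X=\{c\in K\setminus\{a\}: h_c<t\}.
\]
We have just shown that $p_c<t$ for all $c\in X\cap A$, so we are done if $A\cap K\subseteq X$. Otherwise fix $c\in(A\cap K)\setminus X$. Since $|X|\geq s$ by~\ref{S4}, it suffices to show that no $x\in X\setminus A$ has a downward claim beyond $t$.

Such an $x$ occurs in $w$ and is thus beaten by all $s$ members in $A$. On the other hand $h_x<t\leq h_c$, so $r_x\leq r_c$ by~\ref{Z1}, and $r_c\leq s$ by~\ref{C1}. Hence no member outside $A$ beats $x$. In particular, $x$ beats $a$.

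Suppose that $x$ has a downward claim to $t'>t$ with witness $A'$. By~\ref{C1}, an agent outside $A'\cup\{x\}$ beats nobody in $A'$. If $a\notin A'$, this shows first that $\ell\notin A'$, and then that no agent in $w$ belongs to $A'$. So $A'\subseteq A$, contrary to $t'>t$. Therefore $a\in A'$, and as $x$ beats $a$, the claim of $x$ is a skipping claim. By~\ref{S3} its tail is nonempty, and some member of $K\setminus\{a,x\}$ ranks the first agent $y$ of that tail above $x$. Note that $y\neq a$. Since $x$ occurs in $w$, all members other than $a$ agree on the comparison of $x$ and $y$, so they all rank $y$ above $x$. Since $A'$ is stable for $x$, all members other than $x$ rank $a$ above $y$. Hence all members of $K\setminus\{a,x\}$ rank $a$ above $x$, which contradicts the fact that $x$ beats $a$. \qed

\subsection{Proof of Lemma~\ref{lem:members}}\label{app:members}

Let $\bfpi'$ arise from $\bfpi$ by \emph{lowering} member $a$ in one ranking, and use primes for quantities at $\bfpi'$. We must show that $p_a\leq p'_a$. By~\ref{T3}, $r'_a\in\{r_a,r_a+1\}$, and hence $h_a\leq h'_a$.

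\begin{claim}\label{cl:persist}
Suppose that $a$ has a downward claim to $t$ at $\bfpi$. Then either it has a downward claim to $t$ at $\bfpi'$, or $h'_a\geq t$ and all its upward claims at $\bfpi'$ are at least $t$.
\end{claim}

\begin{proof}
Lowering $a$ changes neither the lists $\pi_v-a$ nor the relation $\gg_a$ among the other agents. Every agent that beat $a$ still does, and the position of $a$ does not decrease in any ranking. Whichever ranking is substituted for $\pi_a$, the level of any other member does not increase, and so neither does its default position. Thus, if $r'_a=r_a$, the claim to $t$ remains valid with the same witness.

Let $r'_a=r_a+1$, so that also $\tau'_a=\tau_a+1$. If $t>h'_a$, then $t\notin Z(r_a,a)$ by~\ref{Z1}. The claim is then exact or skipping, and remains valid by the observations above. So let $t\leq h'_a$, and suppose that $a$ has an upward claim to $u<t$ at $\bfpi'$. By~\ref{C2} and its mirror image,
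\[
u\geq\tau'_a-1=\tau_a\geq t-1 .
\]
Both inequalities must be tight, so both claims are skipping claims. Then $t-1$ and $u+1=t$ are both seats, which is impossible.
\end{proof}

If $a$ has a downward claim at $\bfpi$, we apply Claim~\ref{cl:persist} with $t=p_a$. Either alternative gives $p'_a\geq p_a$ by~\eqref{eq:p}. If $a$ has no downward claim at $\bfpi$, then $p_a\leq h_a\leq h'_a$, and we are done unless $p'_a$ is an upward claim at $\bfpi'$. In that case the mirror image of Claim~\ref{cl:persist} shows that $a$ has an upward claim to $p'_a$ at $\bfpi$, or that $h_a\leq p'_a$. Again $p_a\leq p'_a$ in both cases. \qed

\subsection{Proof of Lemma~\ref{lem:outsiders}}\label{app:outsiders}

We use two properties of the queue.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} If every outsider in a set $A$ beats every outsider outside $A$, then the former all precede the latter.
\item\label{Q2} Raising an outsider $j$ does not increase the number of outsiders that precede $j$.
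\end{enumerate}
For~\ref{Q1}, note that the former have scores less than $|A\setminus K|$ and the latter have scores at least $|A\setminus K|$. For~\ref{Q2}, note that by~\ref{T3} either no score changes, or that of $j$ drops by one and another rises by one.

Let $\bfpi'$ arise from $\bfpi$ by \emph{raising} outsider $j$ in one ranking, and use primes for quantities at $\bfpi'$. Levels and default positions depend only on how the members are ordered among themselves, so they are the same at both profiles.

\begin{claim}\label{cl:jump}
If $p'_a<p_a$ for a member $a$, then $j$ is below $a$ in $f(\bfpi)$ or $j$ is above $a$ in $f(\bfpi')$.
\end{claim}

\begin{proof}
Suppose first that $p_a>h_a$. By~\eqref{eq:p}, $a$ has a downward claim to $t=p_a$ at $\bfpi$ but not at $\bfpi'$. Let $A$ be a witness at $\bfpi$.

Assume that $j\in A$. Then raising $j$ preserves every condition of the claim. Indeed, if $A$ is stable, then each list $\pi_v-a$ with $v\in K\setminus\{a\}$ changes at most by an exchange of two agents in $A$. Every agent that beat $a$ still does, and the position of $a$ does not decrease in any ranking. Conditions \ref{S2} and~\ref{S4} are unaffected. Finally, a relation $x\gg_a y$ can be lost only if $y=j$, whereas \ref{Y2} and~\ref{Y3} involve only agents $y\notin A$. As the claim is not valid at $\bfpi'$, we conclude that $j\notin A$.

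By \ref{C1} and~\ref{Q1}, at least $|A\setminus K|$ outsiders precede $j$ at $\bfpi$. By Lemma~\ref{lem:count}, at most $t-|A\cap K|=|A\setminus K|$ outsiders are placed above position $t$. So $j$ is below $a$ in $f(\bfpi)$.

Suppose now that $p_a\leq h_a$. By~\eqref{eq:p}, $a$ has an upward claim to $p'_a$ at $\bfpi'$ but not at $\bfpi$. Since $\bfpi$ arises from $\bfpi'$ by lowering $j$, the mirror image of the above argument shows that $j$ is above $a$ in $f(\bfpi')$.
\end{proof}

Let $q$ and $q'$ be the positions of $j$ in $f(\bfpi)$ and $f(\bfpi')$, and suppose that $q'>q$. A member $a$ with $p'_a\leq q$ is above $j$ in $f(\bfpi')$. By Claim~\ref{cl:jump}, either $p_a\leq p'_a$ or $a$ is above $j$ in $f(\bfpi)$, and in both cases $p_a\leq q$. Positions $0,\dots,q$ therefore hold no more members in $f(\bfpi')$ than in $f(\bfpi)$, and so at least as many outsiders. In $f(\bfpi)$ they hold $j$ and all outsiders preceding it. By~\ref{Q2} they also hold $j$ in $f(\bfpi')$, a contradiction. \qed

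\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

By Lemma~\ref{lem:distinct}, $f(\bfpi)$ is a ranking for every profile $\bfpi$. By Lemmas~\ref{lem:members} and~\ref{lem:outsiders}, $f$ is monotone.

For impartiality, note that the rankings of outsiders are never used. For a member $a$, the set of agents that beat $a$ does not depend on $\pi_a$ by~\ref{T2}, and hence neither do $r_a$ and $h_a$. Stability for $a$, the relation $\gg_a$, and Condition~\ref{S3} refer only to the rankings of other members, and \ref{S4} quantifies over all choices of $\pi_a$. So the claims of $a$ in both directions, and with them $p_a$, do not depend on~$\pi_a$.

Weak unanimity is a consequence of the following observation.

\begin{claim}\label{cl:exact}
Let $a$ be a member. Suppose that the lists $\pi_v-a$, $v\in K\setminus\{a\}$, coincide, that the agents beating $a$ form an initial segment of this list, and that $|\pi_v^{-1}(a)-\tau_a|\leq1$ for all $v\in K\setminus\{a\}$. Then $p_a=\tau_a$.
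\end{claim}

\begin{proof}
All downward claims of $a$ are at most $\tau_a$, by~\ref{C2} for exact and yielding claims and by~\ref{S3} for skipping claims. Symmetrically, all upward claims are at least $\tau_a$. If $\tau_a>h_a$, then the agents beating $a$ witness an exact downward claim to $\tau_a$. If $\tau_a<h_a$, then $a$ has no downward claim and has an exact upward claim to $\tau_a$. If $\tau_a=h_a$, then $a$ has no claim. In each case $p_a=\tau_a$.
\end{proof}

If all agents submit $\pi$, then $x$ beats $y$ exactly if $x$ is above $y$ in $\pi$. By Claim~\ref{cl:exact}, each member receives its position in $\pi$. The queue lists the outsiders in the order of $\pi$, so the output is $\pi$.

Next suppose that everybody ranks outsider $x$ above outsider $y$. Then $x$ beats $y$. All pairs of outsiders have the same jury, so every outsider that beats $x$ also beats $y$. Thus $x$ has a strictly smaller score than $y$ and is placed above it. This proves unanimity on $[n]\setminus[7]$.

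Finally, the tournament and the queue can be computed in polynomial time. For each member $a$, position $t$, and type of downward claim there is only one candidate witness. For exact and skipping claims it is the set of the first $t$ entries of $\pi_v-a$, for any member $v\neq a$. For yielding claims it must be dominant, and so consists of the $t$ agents $x$ with the smallest values $\tau_x$. Condition~\ref{S4} is checked by trying the $7!$ ways in which $a$ can order the committee, and all other conditions are checked directly. Upward claims are treated in the same way. \qed

\subsection{The No Dummy Axiom}\label{app:dummy}

Arrange the outsiders in a cycle by index, and call a maximal set of outsiders with equal score a \emph{class}. If there is only one class, order it by index as before. Otherwise, order each class $C$ according to the ranking of the smallest outsider not in $C$ whose successor on the cycle is in $C$.

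This leaves the positions of the members unchanged. An outsider affects only the order within classes to which it does not belong, so impartiality is retained. The proofs of \ref{Q1} and of both unanimity properties used only strict inequalities between scores. Property~\ref{Q2} also survives. If raising $j$ changes no score, then $j$ can only advance within its class. If the score of $j$ drops, then everybody who precedes $j$ afterwards had a strictly smaller score than $j$ before. The modified mechanism thus has all the properties in Theorem~\ref{thm:main}.

An outsider affects the output at any profile where its three successors beat each other cyclically and beat all remaining outsiders. For a member $v$, choose two other members $a,b$, and let all rankings coincide except for the order of $a$ and $b$, which are adjacent. If the four jurors of $a$ and $b$ other than $v$ are split evenly, then $v$ decides $\tau_a$, and $p_a=\tau_a$ by Claim~\ref{cl:exact}.

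\section{Deferred Proofs from Section~\ref{sec:imp}}

\subsection{Proof of Theorem~\ref{thm:three}}\label{app:three}

Suppose that $g$ satisfies the three axioms and depends only on the rankings of agents $a,b,c$. We write $g(\pi_a,\pi_b,\pi_c)$ for its output. Consider the rankings
\[
\alpha=(a\ \ b\ \ c\ \ \cdots),\qquad \beta=(c\ \ a\ \ b\ \ \cdots),\qquad \gamma=(a\ \ c\ \ b\ \ \cdots),
\]
in which the remaining agents follow in one fixed order.

By impartiality and weak unanimity, $c$ is in position $0$ of $g(\beta,\beta,\gamma)$. This profile arises from $(\beta,\beta,\beta)$ by raising $a$, so the position of $a$ is at most $1$, and hence equal to $1$.

Likewise, $c$ is in position $2$ of $g(\alpha,\alpha,\gamma)$. This profile arises from $(\alpha,\alpha,\alpha)$ by lowering $b$, and from $(\gamma,\gamma,\gamma)$ by raising $b$ in two rankings. So the position of $b$ is at least $1$ and at most $2$, and hence equal to $1$.

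The profile $(\alpha,\beta,\gamma)$ differs from $(\beta,\beta,\gamma)$ only in the ranking of $a$, and from $(\alpha,\alpha,\gamma)$ only in the ranking of $b$. By impartiality, both $a$ and $b$ are in position $1$ of $g(\alpha,\beta,\gamma)$, a contradiction. \qed

\end{document}
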